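\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dt}{dt}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Zariski's Dimensionality Type and\\ Projections of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines for which values Zariski's dimensionality type can be computed by generic linear projections. It also gives an explicit degree of projection that always suffices.

Let $X\subset(\C^{n+1},0)$ be a germ of a reduced complex analytic hypersurface. A \emph{projection} for $X$ is a holomorphic submersion $\pi:(\C^{n+1},0)\to(\C^n,0)$ that is finite on $X$. The branch locus of $\pi|_X$ is a (possibly empty) hypersurface $\Delta_\pi X\subset(\C^n,0)$, called the \emph{discriminant}. Zariski \cite{Z79} defined the \emph{dimensionality type} of $X$ by the rules $\dt\emptyset=-1$ and
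\begin{equation}\label{good}
\dt X=1+\dt\Delta_\pi X,
\end{equation}
where $\pi$ is the formal projection all of whose Taylor coefficients are independent indeterminates. The level sets of the dimensionality type form Zariski's canonical stratification of a hypersurface.

We call a holomorphic projection \emph{good} for $X$ if it satisfies \eqref{good}. Let $\cP_D$ be the space of polynomial maps $\C^{n+1}\to\C^n$ of degree at most $D$ that vanish at $0$. Zariski showed that a generic element of $\cP_D$ is good once $D$ is large enough, depending on $X$. He gave no bound for $D$. His work thus leaves two problems.

\begin{problem}[Linear Projections]\label{pr1}
Is a generic linear projection always good?
\end{problem}

\begin{problem}[Bounded Degree]\label{pr2}
Is there an explicit bound for the degree $D$ that is needed?
\end{problem}

Both are stated as open in the introductions of \cite{Pa} and \cite{PP1}. Problem \ref{pr1} was known to have a positive answer when $\dt X\leq 2$. We prove the following results.

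\begin{theorem}\label{thm1}
Let $X\subset(\C^{n+1},0)$ be a hypersurface of dimensionality type $\sigma\geq0$, and let $D\geq 1$. Suppose that
\[
\sigma\leq 3\qquad\text{or}\qquad D\geq 2^{\sigma-1}.
\]
Then all the elements of a nonempty Zariski open subset of $\cP_D$ are good for $X$.
\end{theorem}

Note that the bound involves neither $n$ nor the multiplicity of $X$.

\begin{theorem}\label{thm2}
Let $\sigma=4+m$ with $m\geq0$. On $\C^{\sigma+2}$, with coordinates $a_1,a_2,b_1,b_2,z,s,t_1,\dots,t_m$, put $A_1=a_1-sz^2$ and $A_2=a_2$. Let $X$ be the germ at $0$ given by
\begin{equation}\label{example}
z\,t_1\cdots t_m\prod_{j=1}^2A_j\,b_j\,(A_j-z^3b_j)\,(b_j-z^3A_j)=0.
\end{equation}
Then $\dt X=\sigma$, and also $\dt\Delta_\pi X=\sigma$ for all $\pi$ in a nonempty Zariski open set of linear projections. In particular, these projections are not good.
\end{theorem}

So the answer to Problem \ref{pr1} is yes for $\sigma\leq3$ and no for every $\sigma\geq4$, while the answer to Problem \ref{pr2} is yes. For $\sigma\geq4$ we do not determine the least degree that always works; it lies between $2$ and $2^{\sigma-1}$.

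The lack of a bound was the obstacle to computing the canonical stratification; see \cite{Pa,PP1}.

\begin{corollary}\label{cor1}
There is an algorithm that computes Zariski's canonical stratification of an affine hypersurface defined over the algebraic numbers.
\end{corollary}

One says that $X$ is \emph{generically linearly equisingular} along a submanifold $T\subset\Sing X$ if, for generic linear $\pi$, the discriminant is smooth or is generically linearly equisingular along $\pi(T)$. Parusi\'nski and P\u aunescu \cite[Section 2.1]{PP1} raise the question whether this notion is independent of the coordinates.

\begin{corollary}\label{cor2}
Generic linear equisingularity is not preserved by polynomial automorphisms of $\C^6$.
\end{corollary}

Here is an outline of the proof of Theorem \ref{thm1}. We take a generic $v\in\cP_D$ and perturb it to $v+sw$, where $w$ has large degree. We must show that the successive discriminants do not degenerate as $s\to0$. For this it is enough to prove $|\partial_wh|\leq C|h|$, where $h$ is the gap between two sheets of a discriminant and $\partial_w$ is the variation caused by $w$.

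We borrow the method from the work of Fefferman and Luli \cite{FL} on $C^m$ semialgebraic sections. They use a Helly-type theorem to reduce an infinite family of estimates to a bounded number of test curves. On those curves, Puiseux expansions turn bounds for functions into bounds for their derivatives. In our setting the two steps read as follows.

\begin{description}
\item[(A)] The variation of a sheet of the $j$-th discriminant can be tested at $2^{j-1}$ points of $X$, which are allowed to collide. Hence all variations of $h$ are dominated by those of degree at most $2^j$.
\item[(B)] Along a suitable family of arcs, $h$ is a Puiseux series in $s$ whose coefficients depend on $v$. Differentiation in $v$ cannot lower its order. Hence all variations of degree at most $D$ are $O(|h|)$.
\end{description}

For $j\leq2$ we do better: we imitate the effect of $w$ by a linear map, which has to be prescribed at only two points. For $j=3$, three collinear points can occur. The hypersurface \eqref{example} is designed to produce them.

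We close with a word on earlier work. Equisingularity in Zariski's sense implies topological triviality (Varchenko) and Whitney's conditions (Speder); see the surveys \cite{Li,Pa}. For $\sigma=1$, every transverse projection is good \cite{Z65}. Luengo \cite{Lu} showed that transversality no longer guarantees genericity for families of surfaces. Brian\c con and Henry \cite{BH} showed that generic linear projections suffice for families of isolated surface singularities, and Parusi\'nski and P\u aunescu \cite{PP1} settled the case $\sigma=2$, even for algebroid hypersurfaces. See also \cite{PP2} for surfaces. Hironaka \cite{Hi} proved semicontinuity results for the dimensionality type and for the required degree in the algebraic case. The device in Section \ref{mather}, which generates all variations from the linear ones by repeated multiplication, goes back to Mather \cite{Ma}. The factors in \eqref{example} are modeled on Whitney's four lines with varying cross-ratio.

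\section{Notation and Preliminaries}

Let $\rho$ be a projection for a hypersurface $Y\subset(\C^k,0)$. We can complete $y'=\rho(y)$ to coordinates $(y',\zeta)$. Then $Y$ is the zero set of a reduced Weierstrass polynomial in $\zeta$, and $\Delta_\rho Y$ is the zero set of its discriminant. In particular, $\rho(\Sing Y)\subset\Delta_\rho Y$. We call $\rho$ \emph{transverse} if $\ker d\rho(0)$ does not lie in the tangent cone of $Y$.

We use the following facts from \cite{Z79}, in particular Theorem 5.1, Proposition 5.3 and the Appendix. They are collected, along with the complex analytic case, in \cite[Section 2]{PP1}.

\begin{description}
\item[(Z1)] The dimensionality type is invariant under biholomorphisms. It equals $0$ exactly for smooth germs.
\item[(Z2)] For each $Y\neq\emptyset$ there is a nonzero polynomial in finitely many Taylor coefficients of $\rho$ such that $\rho$ is good for $Y$ whenever this polynomial does not vanish.
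\item[(Z3)] The function $y\mapsto\dt(Y,y)$ is upper semicontinuous. The set where it equals $\sigma$ is empty or is a submanifold of codimension $\sigma$ in $Y$. The multiplicity of $Y$ is locally constant on this set.
\end{description}

Applying (Z2) and Baire's theorem in the space of entire maps that vanish at $0$, we obtain one more fact.

\begin{description}
\item[(Z4)] Given countably many nonempty hypersurfaces in $(\C^k,0)$, some projection is good and transverse for all of them.
\end{description}

Throughout Sections \ref{tools}--\ref{proofmain} we fix integers $E\geq D$. We write $\mathbf e_1,\dots,\mathbf e_n$ for the standard basis of $\C^n$. For a function $F(y,u)$ with $u\in\cP_E$, and for $\varphi\in\cP_E$, we write $\partial_\varphi F=d_uF\cdot\varphi$. We say that $\varphi$ \emph{moves} a point $(y,u)$ of $\{F=0\}$ \emph{with velocity} $R$ if
\[
\partial_\varphi F+d_yF\cdot R=0\quad\text{at }(y,u).
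\]
This relation is unchanged if we multiply $F$ by a unit. Under a change of the coordinates $y$ that does not involve $u$, the velocity transforms as a tangent vector. At a simple root $\zeta=\xi(y',u)$ of $F$, with $R=(R',R_\zeta)$, the relation reads
\begin{equation}\label{velocity}
\partial_\varphi\xi+d_{y'}\xi\cdot R'=R_\zeta.
\end{equation}

\section{Tools}\label{tools}

\subsection{Puiseux Series with Parameters}

We use the classical Puiseux theorem with parameters \cite[Theorem 1.1]{Pa}. Suppose a monic polynomial has coefficients holomorphic in $(a,t)$ near $(a_0,0)$, and its roots are distinct for $t\neq0$. Then for some $q$ the roots are holomorphic in $(a,t^{1/q})$ near $(a_0,0)$. The difference of two roots vanishes at most where $t=0$, so it is a power of $t^{1/q}$ times a unit.

Let $A\subset\C^l$ be open and connected. By an \emph{arc} we mean a vector-valued holomorphic function of $(a,t)$, defined near $A\times\{0\}$. To \emph{shrink} means to replace $A$ by a smaller nonempty connected open set, and to restrict $t$ to a small disc. Constants $C$ are independent of $(a,t)$.

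\begin{lemma}\label{puiseux}
\begin{enumerate}
\item[(a)] Suppose the coefficients of a monic polynomial are arcs. After shrinking and replacing $t$ by $t^q$, its roots are arcs.
\item[(b)] Let $g\not\equiv0$ be an arc. After shrinking, $g=t^mg_1$, where $g_1$ is an arc with $C^{-1}\leq|g_1|\leq C$, and
\[
|d_ag|\leq C|g|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), take $m$ maximal and pass to a small neighborhood of a point $(a,0)$ where $g_1\neq0$. For (a), apply (b) to the discriminant of the square-free part, and then apply the Puiseux theorem.
\end{proof}

The next lemma recovers the motion of a discriminant from the motion of two colliding roots.

\begin{lemma}\label{collision}
Let $F(y',\zeta,u)$ be a reduced monic polynomial in $\zeta$. Let $F'(y',u)$ be a reduced equation of the zero set of its discriminant, and let $\beta$ be a point where $F'=0$ and $dF'\neq0$. Then near $\beta$ there are two (multivalued) roots $\xi,\tilde\xi$ of $F$ and a rational number $\kappa>0$ such that $h=\xi-\tilde\xi$ is $(F')^\kappa$ times a unit, and the following hold.
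\begin{enumerate}
\item[(a)] $F'\,dh/h\to\kappa\,dF'(\beta)$ as $(y',u)\to\beta$ in $\{F'\neq0\}$.
\item[(b)] Let $(y',u)\to\beta$ along a sequence in $\{F'\neq0\}$. Suppose $\varphi$ moves the two roots with velocities $R$ and $\tilde R$, where $R\to R_0$ and $R-\tilde R=O(|h|)$. Then $\varphi$ moves $\beta$ with velocity $R_0'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use $F'$ as one of the coordinates at $\beta$, and put $\tau=(F')^{1/q}$. The roots are holomorphic in $\tau$ and the other coordinates. Two of them agree at $\beta$, and these give $h$ and $\kappa$. For every holomorphic function $g$ of $\tau$ and the other coordinates we have $F'\,dg=O(|\tau|)$. Applying this to the unit, we obtain (a). By \eqref{velocity},
\[
\partial_\varphi h+d_{y'}h\cdot R'=(R_\zeta-\tilde R_\zeta)-d_{y'}\tilde\xi\cdot(R'-\tilde R').
\]
Multiply by $F'/h$. The right side becomes $O(|\tau|)$. By (a), the left side tends to $\kappa(\partial_\varphi F'+d_{y'}F'\cdot R_0')$. This proves (b).
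\end{proof}

\subsection{Functionals of Bounded Length}

The lemma below takes the place of the variant of Helly's theorem in \cite{FL}.

\begin{definition}
A linear functional $\Lambda$ on $\cP_E$ has \emph{length at most $M$} if there are points $p_1,\dots,p_M$ in the closed unit ball of $\C^{n+1}$, not necessarily distinct, such that $\Lambda$ annihilates all the maps
\begin{equation}\label{generators}
x^\alpha\,(x_{i_1}-p_{1,i_1})\cdots(x_{i_M}-p_{M,i_M})\,\mathbf e_i,\qquad1\leq|\alpha|\leq E-M.
\end{equation}
\end{definition}

For example, $\varphi\mapsto\nu\cdot\varphi(p)$ has length at most $1$ if $|p|\leq1$.

\begin{lemma}\label{length}
\begin{enumerate}
\item[(a)] A linear combination of two functionals of length at most $M$ has length at most $2M$.
\item[(b)] A limit of functionals of length at most $M$ has length at most $M$.
\item[(c)] If $\Lambda$ has length at most $M\leq D$, then $\|\Lambda\|\leq C\,\|\Lambda|_{\cP_D}\|$, with $C$ depending only on $n$ and $E$.
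\end{enumerate}
\end{lemma}

\begin{proof}
For (a), join the two lists of points. A map \eqref{generators} for the long list is a linear combination of maps \eqref{generators} for either short list. For (b), pass to a subsequence along which the points converge. For (c), every monomial map of degree in $(M,E]$ is the top term of a map \eqref{generators}. The other terms have lower positive degree and bounded coefficients. The estimate follows by induction on the degree.
\end{proof}

\subsection{Linear Interpolation on Two Arcs}

\begin{lemma}\label{triangle}
Let $x\not\equiv0$ and $\tilde x\not\equiv x$ be arcs in $\C^k$ that vanish at $t=0$. Let $\Pi:(\C^k,0)\to(\C^{k'},0)$ be holomorphic and depend holomorphically on $(a,t)$. Suppose that $\Pi(x)=\Pi(\tilde x)$ and $|x|\leq C|\Pi(x)|$. Let $\theta,\tilde\theta$ be arcs with
\[
|\theta|\leq C|x|,\qquad|\theta-\tilde\theta|\leq C|x-\tilde x|.
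\]
Then, after shrinking, for each $(a,t)$ with $t\neq0$ there is a linear map $L$ with $|L|\leq C$, $Lx=\theta$ and $L\tilde x=\tilde\theta$.
\end{lemma}

\begin{proof}
Write $x=t^{m_1}x_1$ and $x-\tilde x=t^{m_2}x_2$ as in Lemma \ref{puiseux}(b). At $t=0$, the differential $d\Pi(0)$ annihilates $x_2$ but not $x_1$. Hence, after shrinking, $x_1$ and $x_2$ are uniformly linearly independent. We prescribe the bounded values $Lx_1=t^{-m_1}\theta$ and $Lx_2=t^{-m_2}(\theta-\tilde\theta)$.
\end{proof}

\subsection{Algebraic Families}

The following is a standard specialization argument; compare \cite[Section 3]{PP1}.

\begin{lemma}\label{constancy}
Let $S$ be an irreducible affine variety, and let $g\in\C[S][[y_1,\dots,y_k]]$ be nonzero. Suppose that the specialization $g_v$ converges for each $v\in S$. Then $\dt\{g_v=0\}$ is constant on a nonempty Zariski open subset of $S$.
\end{lemma}

\begin{proof}
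We use induction on $k$. If $g(0)\neq0$, then $\{g_v=0\}$ is generically empty. This covers $k=0$. Suppose $g(0)=0$. There are finitely many possible values of $\dt$, so it is enough to show that only one of them is taken on a Zariski dense set.

Suppose that $\sigma_1$ and $\sigma_2$ are taken on Zariski dense sets. We may assume these sets are countable. By (Z4), choose $\rho$ good for all the corresponding germs, and use coordinates $(y',\zeta)$ with $y'=\rho(y)$. Once we invert the first nonzero coefficient of $g(0,\zeta)$, Weierstrass preparation holds over $\C[S]$ and commutes with specialization. Let $g'\in\C[S][[y']]$ be the first nonzero generalized discriminant of the resulting polynomial \cite[Appendix IV]{Wh}. Whenever $g'_v\neq0$, we have $\{g_v'=0\}=\Delta_\rho\{g_v=0\}$. By induction, $\sigma_1-1=\sigma_2-1$.
\end{proof}

\section{Preliminary Reductions}

In this section we derive Theorem \ref{thm1} from a statement about one discriminant at a time. We fix $X$ and a representative of it inside the unit ball. We write $z=x_{n+1}$, and we let $S\subset\cP_D$ be a nonempty affine Zariski open set such that each $v\in S$ is a transverse projection for $X$ and $(v,z)$ is a coordinate system at $0$.

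\begin{definition}
Let $u_0\in S$. A \emph{tower of height $j$} at $u_0$ consists of holomorphic germs $F_i(y,u)$ at $(0,u_0)\in\C^{n+1-i}\times\cP_E$, and submersions $\rho_i:(\C^{n+1-i},0)\to(\C^{n-i},0)$ independent of $u$, for $0\leq i\leq j$, with the following properties.
\begin{description}
\item[(T1)] $F_0$ is a reduced equation of $\{(u(x),z(x),u):x\in X\}$, and $\rho_0$ forgets the last coordinate.
\item[(T2)] In coordinates $(y',\zeta)$ with $y'=\rho_i(y)$, the germ $F_i$ is a reduced Weierstrass polynomial in $\zeta$ of degree $d_i\geq1$. For all $u$ near $u_0$, the function $F_i(\cdot,u)$ has order $d_i$ at $0$.
\item[(T3)] Let $\delta_i(y',u)$ be the discriminant of $F_i$. For $i<j$, the germ $F_{i+1}$ is a reduced equation of $\{\delta_i=0\}$.
\end{description}
\end{definition}

A tower at $u_0$ is also a tower at all nearby points of $S$. By (T2), the coefficient of $\zeta^{d_i-l}$ in $F_i$ is $O(|y'|^l)$. Therefore
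\begin{equation}\label{cone}
|y|\leq C|\rho_i(y)|\quad\text{on }\{F_i=0\}.
\end{equation}
Let $Y_i(u)$ be the germ at $0$ of $\{F_i(\cdot,u)=0\}$. If $\delta_i(\cdot,u)\not\equiv0$, then $F_i(\cdot,u)$ is reduced, and $\{\delta_i(\cdot,u)=0\}=\Delta_{\rho_i}Y_i(u)$. In particular, for $u$ near $u_0$ and $i<j$ we have $Y_{i+1}(u)=\Delta_{\rho_i}Y_i(u)$. For $i=0$ this germ is $\Delta_uX$.

\begin{lemma}[Main Lemma]\label{main}
Consider a tower of height $j\leq n-1$ at $u_0$, where $j\leq2$ or $2^j\leq D$. Then for all $v$ in a dense open subset of a neighborhood of $u_0$ in $\cP_D$, the order of $\delta_j(\cdot,u)$ at $0$ is finite and constant for $u\in\cP_E$ near $v$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}, assuming Lemma \ref{main}]
If $\sigma=0$, every transverse projection is good. So let $1\leq\sigma\leq n$.

The Taylor coefficients of $(v,z)^{-1}$ are regular functions of $v\in S$. By Weierstrass preparation over $\C[S]$, so are those of an equation of $\Delta_vX$. By Lemma \ref{constancy}, we may make $S$ smaller so that $\dt\Delta_vX$ is constant on $S$. It then suffices to find one good projection in $S$.

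By (Z2), we may fix $E\geq D$ so that the good projections are dense in $\cP_E$. Let $Q_1$ be a countable dense subset of $S$. Let $Q_2$ be a countable dense subset of $\cP_E$ that consists of good projections. For $j=0,\dots,\sigma$ we construct a tower of height $j$ at some $u_0\in Q_1$ such that
\begin{equation}\label{allgood}
\rho_i\text{ is good for }Y_i(u)\text{ whenever }1\leq i\leq j\text{ and }u\in Q_1\cup Q_2\text{ is near }u_0.
\end{equation}
Any $u_0\in Q_1$ carries a tower of height $0$.

Suppose the tower of height $j<\sigma$ has been built. By Lemma \ref{main}, we may move $u_0$ slightly within $Q_1$ so that the order of $\delta_j(\cdot,u)$ is finite and constant near $u_0$. The order of each irreducible factor of $\delta_j$ is upper semicontinuous in $u$, so it too is constant. Hence a reduced equation $F_{j+1}$ of $\{\delta_j=0\}$ has constant order $d_{j+1}$. For $u\in Q_2$ near $u_0$, \eqref{allgood} gives $\dt Y_{j+1}(u)=\sigma-j-1\geq0$. Thus $d_{j+1}\geq1$. By (Z4), choose $\rho_{j+1}$ good and transverse for all $Y_{j+1}(u)$ with $u\in Q_1\cup Q_2$ near $u_0$. After Weierstrass preparation we have a tower of height $j+1$ that satisfies \eqref{allgood}.

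Now consider the tower of height $\sigma$. Since $F_\sigma$ is reduced, $\delta_\sigma\not\equiv0$. So we can pick $u\in Q_2$ near $u_0$ such that $F_\sigma(\cdot,u)$ is reduced. The germ $Y_\sigma(u)$ has dimensionality type $0$, and therefore $d_\sigma=1$. Consequently $Y_\sigma(u_0)$ is smooth. By \eqref{allgood}, $\dt\Delta_{u_0}X=\dt Y_1(u_0)=\sigma-1$. So $u_0$ is good.
\end{proof}

Sections \ref{motion}--\ref{proofmain} prove Lemma \ref{main}. We fix a tower of height $j$, and all points are taken close to its base point.

\section{The Motion of the Discriminants}\label{motion}

\subsection{Test Points}

\begin{lemma}\label{testpoints}
\begin{enumerate}
\item[(a)] For $p\in X$, every $\varphi\in\cP_E$ moves the point $(u(p),z(p),u)$ of $\{F_0=0\}$ with velocity $(\varphi(p),0)$.
\item[(b)] Let $j\geq1$ and $F_1(y,u)=0$. There is a point $p\in X$ with $u(p)=y$ such that every $\varphi\in\cP_E$ moves $(y,u)$ with velocity $\varphi(p)$.
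\item[(c)] For $1\leq i\leq j$, the functional $d_uF_i$ has length at most $2^{i-1}$ at every point of $\{F_i=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), differentiate $F_0(u(p),z(p),u)=0$ with respect to $u$.

Assertions (b) and (c) are trivial where $dF_i=0$, so we consider points where $dF_i\neq0$. For (b), apply Lemma \ref{collision} to $F_0$. The two roots correspond to points $p_1,p_2\in X$. These have a common limit $p$, and $p_1-p_2=O(|h|)$, because $(u,z)$ is a coordinate system. By (a), the velocities of the roots differ by $O(|h|)$ and tend to $(\varphi(p),0)$. So (b) follows from Lemma \ref{collision}(b).

By (b), assertion (c) holds for $i=1$. Assume it for some $i<j$, and apply Lemma \ref{collision} to $F_i$. At a simple root, $d_u\xi=-d_uF_i/\partial_\zeta F_i$ has length at most $2^{i-1}$. By Lemma \ref{length}(a), $F_{i+1}\,d_uh/h$ has length at most $2^i$. By Lemmas \ref{collision}(a) and \ref{length}(b), so does $d_uF_{i+1}$.
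\end{proof}

\subsection{The First Two Discriminants}\label{mather}

For $F_1$ and $F_2$ we need more precise information. Let $v\in\cP_D$ and $w\in\cP_E$ be variables, and let $c$ denote some further complex parameters. Put $u=v+sw$, where $s$ is a holomorphic function of $c$. A \emph{moving point} of $F_i$ is a holomorphic map $y(v,w,c)$, defined on an open set, such that $F_i(y,u)\equiv0$.

Express $w$ in the coordinates $(u,z)$ and divide it by $F_0$. We obtain holomorphic $\C^n$-valued functions $w_k(y,u)$, depending linearly on $w$, such that
\begin{equation}\label{division}
w(p)=\sum_{k=0}^{d_0-1}z(p)^k\,w_k(u(p),u)\qquad(p\in X).
\end{equation}
Taking $p=0$, we see that $w_0(0,u)=0$.

Let $\mathcal D_l$ denote differentiation with respect to $v$ in the direction $z\mathbf e_l\in\cP_1$. For a moving point $y$ of $F_1$, let $W(y)$ be the $n\times n$ matrix with columns $\mathcal D_1y,\dots,\mathcal D_ny$. Here we use the standard coordinates of $\C^n$. Define
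\[
\Theta(y)=\sum_{k=0}^{d_0-1}W(y)^k\,w_k(y,u).
\]
As long as $w$, $W(y)$ and $W(\tilde y)$ are bounded, we have
\begin{equation}\label{theta}
|\Theta(y)|\leq C(|y|+|W(y)|),\qquad
|\Theta(y)-\Theta(\tilde y)|\leq C(|y-\tilde y|+|W(y)-W(\tilde y)|).
\end{equation}
For an $n\times n$ matrix $L$, we write $Lu\in\cP_E$ for the composition $L\circ u$.

\begin{lemma}\label{matherlemma}
\begin{enumerate}
\item[(a)] Let $j\geq1$, and let $y$ be a moving point of $F_1$. For each value of the parameters and each matrix $L$, the map $w-Lu$ moves $(y,u)$ with velocity $\Theta(y)-Ly$.
\item[(b)] Let $j\geq2$, and let $b$ be a moving point of $F_2$ along which $\partial_\zeta F_2\neq0$. Fix a value of the parameters. Near this value there is a moving point $y$ of $F_1$, with $\rho_1(y)=b$, such that at the fixed value
\[
Ly=\Theta(y)\quad\text{implies}\quad\partial_{w-Lu}F_2(b,u)=0.
\]
\end{enumerate}
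\end{lemma}

\begin{proof}
(a) Let $\nu$ be the row vector $d_yF_1(y,u)$. Take $p$ from Lemma \ref{testpoints}(b), so that $\partial_\varphi F_1=-\nu\cdot\varphi(p)$ for all $\varphi$. Applying $\mathcal D_l$ to $F_1(y,u)\equiv0$, we find that $\nu\cdot\mathcal D_ly=z(p)\nu_l$. That is,
\[
\nu\,W(y)=z(p)\,\nu.
\]
By \eqref{division}, it follows that $\nu\cdot w(p)=\nu\cdot\Theta(y)$. Since $(Lu)(p)=Ly$, we obtain (a).

(b) Take $q$ and the two roots of $F_1$ from Lemma \ref{collision}, at the point $(b,u)$ given by the fixed parameters. Let $b_\tau$ arise from $b$ by adding $\tau^q$ to its $\zeta$-coordinate. Then $F_2(b_\tau,u)$ is $\tau^q$ times a unit. Hence the two roots define moving points $y_\tau,\tilde y_\tau$ of $F_1$ over $b_\tau$, holomorphic in $(v,w,c,\tau)$. Moreover $h$ is $\tau^m$ times a unit, for some $m\geq1$. We take $y=y_0=\tilde y_0$.

The difference $y_\tau-\tilde y_\tau$ is divisible by $\tau^m$, and hence so is $W(y_\tau)-W(\tilde y_\tau)$. Now freeze $(v,w,c)$ at the fixed value, and suppose $Ly=\Theta(y)$. By (a), the map $w-Lu$ moves the two roots with velocities
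\[
R=\Theta(y_\tau)-Ly_\tau,\qquad\tilde R=\Theta(\tilde y_\tau)-L\tilde y_\tau.
\]
As $\tau\to0$ we have $R\to0$, and $R-\tilde R=O(|h|)$ by \eqref{theta}. Both properties survive the passage to the coordinates $(y',\zeta)$. By Lemma \ref{collision}(b), $w-Lu$ moves $(b,u)$ with velocity $0$.
\end{proof}

\section{A Second Main Lemma}

We now combine steps (A) and (B) of the Introduction. Let $\lambda\geq1$ be an integer. Let $a=(v,w,e)$ range over a connected open set $A\subset\cP_D\times\cP_E\times\C^{n-j}$, with $v$ close to $u_0$. We evaluate everything at
\begin{equation}\label{testarc}
y'=s^\lambda e,\qquad u=v+sw.
\end{equation}

\begin{lemma}[Second Main Lemma]\label{second}
Let $j\leq n-1$, with $j\leq2$ or $2^j\leq D$. Suppose $\delta_j$ does not vanish identically along \eqref{testarc}. Then, after shrinking,
\[
|\partial_w\delta_j|\leq C|\delta_j|\quad\text{along \eqref{testarc}.}
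\]
\end{lemma}

\begin{proof}
After shrinking, $\delta_j\neq0$ for $s\neq0$. So the roots of $F_j$ over \eqref{testarc} are simple, and each is locally a holomorphic function of $(y',u)$. The discriminant is a product of differences $h=\xi-\tilde\xi$ of roots. It is therefore enough to prove that each such difference satisfies
\begin{equation}\label{goal}
|\partial_wh|\leq C|h|\qquad(s\neq0).
\end{equation}

By Lemma \ref{puiseux}, we may put $s=t^q$ and assume that $\xi,\tilde\xi$ are arcs and that $|d_ah|\leq C|h|$. For $\varphi\in\cP_D$, the derivative of the arc $h$ in the direction $(\varphi,0,0)$ is $\partial_\varphi h$. Its derivative in the direction $(Lv,Lw,0)$ is $\partial_{Lu}h$. Hence
\begin{equation}\label{free}
|\partial_\varphi h|\leq C|\varphi|\,|h|\quad(\varphi\in\cP_D),\qquad|\partial_{Lu}h|\leq C|L|\,|h|.
\end{equation}

\emph{Case 1: $j\geq3$.} By Lemmas \ref{testpoints}(c) and \ref{length}(a), the functional $d_uh$ has length at most $2^j\leq D$. So \eqref{goal} follows from Lemma \ref{length}(c) and \eqref{free}.

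\emph{Case 2: $j=0$.} The two roots correspond to arcs $p,\tilde p$ in $X$ with $u(p)=u(\tilde p)=s^\lambda e$. By \eqref{cone}, $|p|\leq C|u(p)|$. Lemma \ref{triangle}, with $\Pi=u$, gives a bounded $\varphi\in\cP_1$ such that $\varphi(p)=w(p)$ and $\varphi(\tilde p)=w(\tilde p)$. By Lemma \ref{testpoints}(a), $\partial_wh=\partial_\varphi h$. So \eqref{goal} follows from \eqref{free}.

\emph{Case 3: $j=1$.} The two roots are moving points $y,\tilde y$ of $F_1$, with $c=(e,t)$. Apply Lemma \ref{puiseux}(b) to the arcs $y$ and $y-\tilde y$. Then \eqref{theta} gives
\begin{equation}\label{lip}
|\Theta(y)|\leq C|y|,\qquad|\Theta(y)-\Theta(\tilde y)|\leq C|y-\tilde y|.
\end{equation}
By \eqref{cone}, we may apply Lemma \ref{triangle} with $\Pi=\rho_1$. We obtain a bounded matrix $L$ such that
\begin{equation}\label{interp}
Ly=\Theta(y),\qquad L\tilde y=\Theta(\tilde y).
\end{equation}
By Lemma \ref{matherlemma}(a), $\partial_{w-Lu}h=0$. So \eqref{goal} follows from \eqref{free}.

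\emph{Case 4: $j=2$.} The two roots are moving points $b,\tilde b$ of $F_2$. By Lemma \ref{puiseux}(a), we may assume that all the roots of $F_1$ over $b$ and over $\tilde b$ are arcs. This gives finitely many pairs $(y,\tilde y)$ of moving points of $F_1$ with $\rho_1(y)=b$ and $\rho_1(\tilde y)=\tilde b$. Each pair satisfies \eqref{lip}, as in Case 3. By \eqref{cone}, Lemma \ref{triangle} applies with $\Pi=\rho_2\circ\rho_1$. So after shrinking, every pair admits a bounded $L$ satisfying \eqref{interp}.

Fix $(a,t)$ with $t\neq0$, and apply Lemma \ref{matherlemma}(b) to $b$ and to $\tilde b$. The two moving points so obtained are holomorphic roots of $F_1$, so near $(a,t)$ they coincide with one of our pairs. For the corresponding $L$ we have $\partial_{w-Lu}h=0$ at $(a,t)$. Again \eqref{goal} follows from \eqref{free}.
\end{proof}

\section{Proof of Lemma \ref{main} (Main Lemma)}\label{proofmain}

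Write $\delta_j=\sum_{i\geq m}\delta^{(i)}(y',u)$, where $\delta^{(i)}$ is homogeneous of degree $i$ in $y'$, and $\delta^{(m)}\not\equiv0$. If $\delta^{(m)}(\cdot,v)\not\equiv0$, then $\delta_j(\cdot,u)$ has order $m$ for all $u$ near $v$. So it suffices to show that $\delta^{(m)}$ does not vanish identically for $u\in\cP_D$.

Suppose it does. Then
\[
\delta^{(m)}(e,v+sw)=s^kg(v,w,e)+O(s^{k+1}),\qquad k\geq1,\quad g\not\equiv0.
\]
The derivative of the left side with respect to $s$ is $(\partial_w\delta^{(m)})(e,v+sw)$. Take $\lambda=k+1$, and take $A$ so that $g\neq0$ on $A$. Along \eqref{testarc}, the terms with $i>m$ contribute $O(s^{\lambda m+k+1})$ to both $\delta_j$ and $\partial_w\delta_j$. Therefore
\[
\delta_j=s^{\lambda m+k}\,(g+O(s)),\qquad\partial_w\delta_j=s^{\lambda m+k-1}\,(kg+O(s)).
\]
This contradicts Lemma \ref{second}. Lemma \ref{main} is proved, and with it Theorem \ref{thm1}.

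\section{Proof of Theorem \ref{thm2}}\label{counter}

The notation in this section is that of Theorem \ref{thm2}. We write $O(k)$ for a holomorphic function that vanishes to order at least $k$ at the origin.

If we use $A_1$ as a coordinate in place of $a_1$, then \eqref{example} does not involve $s$. By (Z1), the stratum of $X$ through $0$ contains the $s$-axis. The factors of \eqref{example} define distinct smooth hypersurfaces. Since the multiplicity is constant on the stratum, the stratum lies in all of them. So it equals the $s$-axis, and $\dt X=\sigma$ by (Z3).

\subsection{The First Discriminant}

Let $\pi$ be a linear projection whose kernel is spanned by
\[
(\alpha_1,\alpha_2,\beta_1,\beta_2,1,\gamma,\tau_1,\dots,\tau_m),\qquad\text{with all }\alpha_j,\beta_j,\tau_i\neq0.
\]
Put $\Delta_1=\Delta_\pi X\subset(\C^{m+5},0)$. We parametrize each fiber of $\pi$ by $z$. On a fiber we have $s=S+\gamma z$, where $S$ is a linear function on the base. The functions $A_2,b_1,b_2,t_i$ are affine in $z$, and $A_1$ is an affine function minus $Sz^2+\gamma z^3$.

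Each factor of \eqref{example} has one simple root near $z=0$, which is a holomorphic function on the base. Denote the roots of $A_1,A_2,b_1,b_2,t_i$ by
\[
p+U,\quad p,\quad q+V,\quad q,\quad r_i,
\]
respectively. Then $(p,q,S,r,U,V)$ are local coordinates on the base. If $f$ and $g$ are among $A_1,A_2,b_1,b_2$, and $\zeta$ is the root of $f$, then
\begin{equation}\label{shift}
\text{the root of }f-z^3g\ \text{ is }\ \zeta+\frac{\zeta^3g(\zeta)}{f'(\zeta)}+O(7).
\end{equation}

Write $f\sim g$ for the locus where the roots of $f$ and $g$ agree. For distinct factors of \eqref{example}, this locus lies in $\Delta_1$. Define
\begin{align*}
C_0&=\{A_1\sim A_2\}\cap\{b_1\sim b_2\}=\{U=V=0\},\\
C_1&=\{A_1-z^3b_1\sim A_2\}\cap\{b_1\sim b_2-z^3A_2\},\\
C_2&=\{A_1\sim A_2-z^3b_2\}\cap\{b_1-z^3A_1\sim b_2\}.
\end{align*}
Each $C_i$ is the intersection of two distinct smooth components of $\Delta_1$, so $C_i\subset\Sing\Delta_1$. By \eqref{shift}, $C_1$ and $C_2$ are graphs $(U,V)=(U_i,V_i)(p,q,S,r)$ with $U_i,V_i=O(4)$. To compute $U_i$ and $V_i$ modulo $O(7)$, we may evaluate the correction terms in \eqref{shift} on $C_0$.

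On $C_0$ we have $b_j(p)=\beta_j(p-q)$ and $A_2(q)=\alpha_2(q-p)$. Put $\omega=A_1'(p)$, a unit with $\omega(0)=\alpha_1$. Since $A_1(p)=0$, Taylor's formula gives
\begin{equation}\label{taylor}
A_1(q)=\omega\,(q-p)-\ell\,(q-p)^2,\qquad\text{where }\ell=S+\gamma(2p+q).
\end{equation}
Consequently,
\begin{align*}
(U_1,V_1)&=-(p-q)\Big(\frac{\beta_1}{\omega}\,p^3,\ \frac{\alpha_2}{\beta_2}\,q^3\Big)+O(7),\\
(U_2,V_2)&=(p-q)\Big(\frac{\beta_2}{\alpha_2}\,p^3,\ \frac{\omega+(p-q)\ell}{\beta_1}\,q^3\Big)+O(7).
\end{align*}
With the unit $c=\omega\beta_2/(\alpha_2\beta_1)$, we obtain
\begin{equation}\label{collinear}
(U_2,V_2)+c\,(U_1,V_1)=\Big(0,\ \frac{(p-q)^2q^3\ell}{\beta_1}\Big)+O(7).
\end{equation}
Thus $C_0,C_1,C_2$ are collinear to leading order, and the Taylor remainder in \eqref{taylor} measures the error. The linearity of $\pi$ is what makes $\ell$ vanish at the origin.

\subsection{The Later Discriminants}

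Let $\rho_1$ be a projection for $\Delta_1$, and put $\Delta_2=\Delta_{\rho_1}\Delta_1$. Let $\rho_2$ be a projection for $\Delta_2$, and put $\Delta_3=\Delta_{\rho_2}\Delta_2$. These projections need not be linear. We assume only that their linear parts are generic, as specified below.

First, we require that $dU$ and $dV$ be nonzero on $\ker d\rho_1(0)$. Then $\rho_1$ embeds each $C_i$ as a smooth hypersurface $H_i\subset\Delta_2$. Let $\theta$ be a reduced equation of $H_0$. Then $\theta\circ\rho_1=\mu U+\nu V$, where $\mu,\nu$ are units. The ratio of their values $\mu_0,\nu_0$ at $0$ is determined by $\ker d\rho_1(0)$ and varies with it. We also require that the cubic form
\[
K(p,q)=\frac{\mu_0\beta_1}{\alpha_1}\,p^3+\frac{\nu_0\alpha_2}{\beta_2}\,q^3
\]
satisfy $K(1,1)\neq0$.

Transfer the coordinates $(p,q,S,r)$ from $C_0$ to $H_0$, and extend them to the ambient space. For $i=1,2$, the hypersurface $H_i$ is a graph $\theta=G_i(p,q,S,r)$. Since $U_i,V_i=O(4)$, we have $G_i=\mu U_i+\nu V_i+O(7)$, with $\mu,\nu$ evaluated on $C_0$. By \eqref{collinear},
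\[
G_1=-(p-q)K(p,q)+O(5),\qquad G_2+cG_1=\frac{\nu_0}{\beta_1}(p-q)^2q^3\ell+O(7).
\]

Substitute $(p,q,S,r)=(\varepsilon P,\varepsilon,\varepsilon\Sigma,0)$, and divide these two functions by $\varepsilon^4$ and $\varepsilon^6$. At $\varepsilon=0$ they become nonzero constant multiples of
\[
(P-1)K(P,1)\qquad\text{and}\qquad(P-1)^2\big(\Sigma+\gamma(2P+1)\big).
\]
The polynomial $K(P,1)$ has three simple roots, none equal to $1$. Each gives a nondegenerate common zero $(P,\Sigma)$. By the implicit function theorem, the set $\{G_1=G_2=0,\ r=0\}$ contains three smooth curves $\Gamma_1,\Gamma_2,\Gamma_3$ through $0$ with distinct tangents. Moreover,
\begin{equation}\label{independent}
dG_1,\ dG_2,\ dr_1,\dots,dr_m\ \text{ are independent along }\Gamma_k\setminus\{0\}.
\end{equation}

The sets $\{G_i=0\}=H_0\cap H_i$ lie in $\Sing\Delta_2$. The same is true of $H_0\cap\{r_i=0\}$. Indeed, on the base of $\pi$ we have $\{r_i=0\}=\{t_i\sim z\}\subset\Delta_1$. So $\rho_1(\{U=r_i=0\})$ is a hypersurface in $\Delta_2$. It differs from $H_0$ and contains $H_0\cap\{r_i=0\}$.

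We require that $\ker d\rho_2(0)$ not be tangent to $H_0$. Then $\rho_2$ identifies $H_0$ with $(\C^{m+3},0)$, and
\begin{equation}\label{delta3}
\Delta_3\supset\{G_1G_2\,r_1\cdots r_m=0\}.
\end{equation}
Consider the stratum of $\Delta_3$ through a point of $\Gamma_k\setminus\{0\}$. The multiplicity is constant on it, so near this point it lies in each of the $m+2$ branches in \eqref{delta3}. By \eqref{independent}, it has dimension at most $1$. Hence the dimensionality type of $\Delta_3$ is at least $m+1$ along $\Gamma_k\setminus\{0\}$.

If we had $\dt\Delta_3\leq m+1$ at the origin, then by (Z3) all three curves would lie in one smooth curve. That is impossible, so $\dt\Delta_3=m+2$. By (Z2), we may take $\rho_1$ and $\rho_2$ to be good as well. Then $\dt\Delta_1=m+4=\sigma$. This proves Theorem \ref{thm2}.

\section{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
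Let $X\subset\C^{n+1}$ be the given hypersurface, and fix $D=2^n$. Let $Y\subset(\C^k,0)$, $k\leq n+1$, be a hypersurface germ with a semialgebraic representative. We have $\dt Y\geq0$ if and only if $Y\neq\emptyset$. For $i\geq0$, Theorem \ref{thm1} shows that $\dt Y\geq i+1$ if and only if the projections $u$ with $\dt\Delta_uY\geq i$ are dense among the polynomial maps of degree at most $D$ that vanish at $0$.

For all small $\varepsilon>0$, the germ $\Delta_uY$ is represented by the image under $u$ of the set of points $y\in Y$, $|y|<\varepsilon$, near which $u|_Y$ is not injective. This description is first order over the real field, uniformly in $u$, $\varepsilon$ and any parameters of $Y$. By induction on $i$, we can write down a first-order formula for $\{x\in X:\dt(X,x)\geq i\}$. Tarski's quantifier elimination now computes these sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
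Take $m=0$ in Section \ref{counter}, and let $\pi,\rho_1,\rho_2$ be generic linear projections. By \eqref{independent} and \eqref{delta3}, the surface $\Delta_3$ is singular along three curves with distinct tangents. Its discriminant under a generic linear projection is therefore a singular plane curve. So $X$ is not generically linearly equisingular along the $s$-axis.

Now use $A_1$ as a coordinate in place of $a_1$. Then $X$ is invariant under translation along the $s$-axis. Its successive discriminants under linear projections are invariant under translation along the images of that axis. Each of them, until the process stops, is either smooth or singular along the whole axis, and an invariant curve germ in the plane is a line. So in these coordinates $X$ is generically linearly equisingular along the $s$-axis.
\end{proof}

\end{document}
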